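\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\jsd}{join-semi\-dis\-trib\-u\-tive}
\newcommand{\msd}{meet-semi\-dis\-trib\-u\-tive}
\newcommand{\SDI}{\ensuremath{(\mathrm{SD}_{\vee}^{\omega})}}
\newcommand{\SP}{\mathbf{S_p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\dnw}{{\downarrow}}
\newcommand{\upw}{{\uparrow}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bv}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Fil}{Fil}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exple}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{pb}{Problem}

\begin{document}

\title{Sublattices of lattices of algebraic subsets}
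\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complete, lower continuous, \jsd\ lattice embeds, with all
joins and all nonempty meets preserved, into the lattice $\SP(B)$ of algebraic
subsets of some complete Boolean algebra~$B$. Hence Wehrung's axiom \SDI\
characterizes the sublattices of the lattices $\SP(B)$. A countable lattice
satisfies this axiom if{f} it embeds into the dually algebraic lattice
$\SP(\PP(\omega))$, if{f} it embeds into a lattice of quasivarieties.

The countability assumption is optimal. There is a lower bounded lattice of
cardinality $\aleph_1$ that embeds into no dually algebraic \jsd\ lattice.
There is also a dually algebraic \jsd\ lattice, with $\aleph_1$ dually compact
elements, that embeds into no $\SP(A)$ with $A$ algebraic. Together with two
further examples, these results settle four problems of Wehrung.
\end{abstract}

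\maketitle

\section{Introduction}\label{S:Intro}

The algebraic subsets of a complete, upper continuous lattice $A$ form a
complete, lower continuous, \jsd\ lattice $\SP(A)$. If $A$ is algebraic, then
$\SP(A)$ is dually algebraic, and it is isomorphic to a lattice of
quasivarieties. Adaricheva, Gorbunov, and Tumanov \cite[Theorem~2.4]{AGT}
proved that every finite \jsd\ lattice embeds into $\SP(A)$ for some algebraic
and dually algebraic $A$. More generally, this holds for every lattice finitely
presented within the class of \jsd\ lattices. Wehrung \cite[Theorem~11.2]{W}
then characterized the sublattices of complete, lower continuous, \jsd\
lattices by an infinitary axiom \SDI. His completion is an abstract lattice of
filters, and it is not claimed to be dually algebraic. Problems~3 and~6
of~\cite{W} ask, in substance, the following.

\begin{quote}\em
Is the completion of a lower bounded lattice always available in dually
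algebraic form? Are the lattices $\SP(A)$ universal among lower continuous,
respectively dually algebraic, \jsd\ complete lattices?
\end{quote}

We answer these questions. Our main result, Theorem~\ref{T:Main}, says that
\emph{every complete, lower continuous, \jsd\ lattice embeds into $\SP(B)$ for
some complete Boolean algebra $B$}, with all joins and all nonempty meets
preserved. Thus the completion in Wehrung's theorem can always be found inside
some $\SP(B)$ (Corollary~\ref{C:Main}). Furthermore, \emph{a countable lattice
satisfies \SDI\ if{f} it embeds into $\SP(\PP(\omega))$}
(Theorem~\ref{T:Count}). This extends the embedding theorem of \cite{AGT} to
every countable lattice for which it can hold, with a single target lattice.
The same target contains every dually algebraic \jsd\ lattice with countably
many dually compact elements (Theorem~\ref{T:CountAlg}).

One would like to remove countability from these last two statements. This is
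impossible, and two other natural improvements of Wehrung's theorem fail too.
All our examples are obtained in ZFC.

\begin{itemize}
\item[---] A lower bounded lattice of cardinality $\aleph_1$ need not embed into
any dually algebraic \jsd\ lattice (Theorem~\ref{T:NoDA}). The sublattices of
the latter lattices cannot be axiomatized in $\mathcal{L}_{\infty\omega}$
(Corollary~\ref{C:NoAx}).

\item[---] A dually algebraic \jsd\ lattice with $\aleph_1$ dually compact
elements need not embed into any $\SP(A)$ with $A$ algebraic
(Corollary~\ref{C:NoSp}). The obstruction applies to congruence lattices in
every congruence \msd\ variety (Theorem~\ref{T:NoCon}).

\item[---] The axiom \SDI\ cannot be tested on sublattices with a bounded number
of generators (Example~\ref{Ex:Gen}).

\item[---] A completion within the variety cannot always be replaced by a
completion within the quasivariety (Example~\ref{Ex:Quasi}).
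\end{itemize}

This settles Problems 2, 3, 4, and 6 of \cite{W}; we know of no earlier solution
to any of them. Problem~5 of \cite{W} was solved by Santocanale and
Wehrung~\cite{SW}. Kearnes had observed that the sublattices of congruence
lattices of semilattices do not form a first-order class, see
\cite[Section~2]{AN}.

Our construction follows the pattern of J\'onsson~\cite{Jon} and
Pudl\'ak~\cite{Pud}: a lattice-valued distance is extended step by step, by
adding chains that witness joins. The particular feature here is that the
distances are \emph{triangular} with respect to a linear order, so that
semidistributivity can be applied inside an induction (Lemma~\ref{L:Reach}).
The finite steps are assembled by forcing. Our conditions carry negative as
well as positive information, as do those in the proof of Funayama's theorem by
Bezhanishvili and Holliday~\cite{BH}. The countable case uses the argument of
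Rasiowa and Sikorski~\cite{RS}.

\section{Basic notions}\label{S:Basic}

Directed sets are nonempty. A complete lattice is \emph{upper continuous} if
binary meets distribute over directed joins, and \emph{\msd} if
$x\wedge y=x\wedge z$ implies $x\wedge y=x\wedge(y\vee z)$. The dual notions are
\emph{lower continuous} and \emph{\jsd}. In a complete, upper continuous, \msd\
lattice, for $I\neq\es$,
\begin{equation}\label{Eq:SD}
x\wedge y_i=d\text{ for all }i\in I\quad\Longrightarrow\quad
x\wedge\bigvee_{i\in I}y_i=d.
\end{equation}
Indeed, the finite case follows by induction, and the general case by
continuity.

As in \cite{W}, we call a lattice \emph{lower bounded} if all its finitely
generated sublattices are lower bounded in the sense of \cite{FJN}. Sublattices
of free lattices are lower bounded, and a finite lattice is lower bounded if{f}
its join-dependency relation $D$ has no cycle \cite[Chapter~II]{FJN}.

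For a nonempty finite sequence $\bt$ of elements of a lattice $L$, define
$a*\bt$ by $a*\langle b\rangle=a\vee b$ and
$a*(\bt^\frown\langle b\rangle)=a\vee(b\wedge(a*\bt))$. The axiom \SDI\ requires
that
\[
P(a\vee(b\wedge c))=\bigwedge\bigl(P(a*\bt)\mid\bt\text{ has entries in }
\{b,c\}\bigr)
\]
for all $a,b,c\in L$ and every composite $P$ of finitely many maps of the form
$x\mapsto u\vee x$ or $x\mapsto u\wedge x$ (see \cite[Lemma~8.1 and
Definition~8.2]{W}). It passes to sublattices and to direct products. We shall
use the following results.

\begin{thm}[{\cite[Theorems~11.2, 11.11, Corollaries~11.5, 10.2]{W}}]\label{T:W}
Let $L$ be a lattice.
\begin{enumerate}
\item $L$ satisfies \SDI\ if{f} it embeds into a complete, lower continuous,
\jsd\ lattice. The latter can then be chosen in the variety generated by $L$,
and the embedding can be chosen to preserve all existing joins.
\item $L$ has an embedding into such a lattice that preserves all existing joins
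and meets if{f} $L$ is dually $*$-distributive \cite[Definition~7.1]{W}.
\item If $L$ is lower bounded, then it satisfies \SDI.
\item \textup{(See also Ern\'e \cite{Erne}.)} If $L$ is locally finite and \jsd,
then its filter lattice $\Fil L$, ordered by reverse inclusion, is \jsd.
\end{enumerate}
\end{thm}

A subset of a complete lattice $A$ is \emph{algebraic} if it is closed under all
meets and all directed joins. We order the set $\SP(A)$ of these subsets by
inclusion. The next lemma is known (cf.~\cite{AGT}); we include its short proof.

\begin{lem}\label{L:Sp}
If $A$ is complete and upper continuous, then $\SP(A)$ is complete, lower
continuous, and \jsd.
\end{lem}

\begin{proof}
For $X\in\SP(A)$, let $X(a)$ be the least element of $X$ above $a$. This
identifies $\SP(A)$, with the order reversed, with the set of closure operators
on $A$ that preserve directed joins. By upper continuity,
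$(X\vee Y)(a)=X(a)\wedge Y(a)$. For a downward directed family,
$\bigl(\bigcap_iY_i\bigr)(a)=\bigvee_iY_i(a)$. Lower continuity follows.

Suppose that $X\vee Y=X\vee Z=T$. Put $a_0=a$, and let $a_{n+1}$ be alternately
$Y(a_n)$ and $Z(a_n)$, so that $(Y\cap Z)(a)=\bigvee_na_n$. For $n\geq1$ we have
$a_n\in T$, hence $X(a)\wedge a_{n+1}\leq T(a_n)=a_n$. Thus
$X(a)\wedge a_n=X(a)\wedge a_1=T(a)$ for all $n\geq1$, and $X\vee(Y\cap Z)=T$.
\end{proof}

If $A$ is algebraic, then $\SP(A)$ is dually isomorphic to the congruence
lattice of the semilattice of compact elements of $A$ (Fajtlowicz and Schmidt,
see \cite[Theorem~2]{AN}). It is also isomorphic to the lattice of
subquasivarieties of some quasivariety of structures (Gorbunov and Tumanov, see
\cite[Theorem~5.2.8]{Gorb}). Every lattice of subquasivarieties is dually
algebraic and \jsd\ \cite{Gorb}.

\section{Triangular valuations}\label{S:Val}

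\emph{Throughout this section, $M$ is a complete, upper continuous, \msd\
lattice.} It will be the dual of the lattice to be embedded.

A \emph{sequent} of a chain $X$ is a pair $(W,v)$, where $W$ is a finite subset
of $X$ and $v\in X$. One should read it as ``$W$ implies $v$''. We write $W+w$
for $W\cup\{w\}$.

\begin{defn}\label{D:Val}
A \emph{valuation} on $X$ is a map $\delta$ from the sequents of $X$ to $M$ such
that
\begin{itemize}
\item[(V1)] $\delta(W,v)=0$ if $v\in W$;
\item[(V2)] $\delta(W,v)\leq\delta(W',v)$ if $W'\cap\dnw v\subseteq W$;
\item[(V3)] $\delta(W,v)\leq\delta(W,w)\vee\delta(W+w,v)$ for all $w\in X$.
\end{itemize}
\end{defn}

By (V2), $\delta(W,v)$ is antitone in $W$ and depends only on $W\cap\dnw v$.
Given (V1) and (V2), it suffices to check (V3) for $w<v$ and $v,w\notin W$.
Valuations are closed under pointwise joins. Repeated use of (V3) and (V2) gives
\begin{equation}\label{Eq:Cut}
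\delta(W',v)\leq\delta(W,v)\vee\bigvee_{w\in W}\delta(W',w).
\end{equation}

Until Lemma~\ref{L:Ext}, let $X$ be finite. Let $(W',v')\prec(W,v)$ mean that
either $v'<v$, or $v'=v$ and $W'\supsetneq W$. This is a strict partial order.
For a valuation $\rho$, put
\[
\rho^\sharp(W,v)=\bigwedge\bigl(\rho(W,w)\vee\rho(W+w,v)\mid w<v,\
w\notin W\bigr).
\]
Then $\rho\leq\rho^\sharp$, and $\rho^\sharp(e)$ depends only on the values of
$\rho$ at sequents $e'\prec e$. By upper continuity, $\rho\mapsto\rho^\sharp$
preserves directed joins.

\begin{lem}\label{L:Raise}
Let $\rho$ be a valuation, let $e=(W,v)$ with $v\notin W$, and let
$c\leq\rho^\sharp(e)$. Let $\rho[e,c]$ be obtained from $\rho$ by joining $c$ to
its value at each sequent $(W',v)$ with $W'\cap\dnw v\subseteq W$. Then
$\rho[e,c]$ is a valuation. It lies below every valuation $\delta\geq\rho$ with
$\delta(e)\geq c$.
\end{lem}

\begin{proof}
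Conditions (V1), (V2), and the last assertion are immediate. For (V3), let
$W'\cap\dnw v\subseteq W$ and $w<v$. If $w\in W$, then $c$ is also joined at
$(W'+w,v)$. If $w\notin W$, then, by (V2),
\[
c\leq\rho(W,w)\vee\rho(W+w,v)\leq\rho(W',w)\vee\rho(W'+w,v).\qedhere
\]
\end{proof}

\begin{lem}\label{L:Compact}
If $M$ is algebraic, then every valuation $\delta$ is a directed join of
valuations all of whose values are compact.
\end{lem}

\begin{proof}
The compact-valued valuations below $\delta$ form a directed set. Let $\eps$ be
its join, and suppose that $e$ is $\prec$-minimal with $\eps(e)<\delta(e)$. Then
$\eps^\sharp(e)=\delta^\sharp(e)\geq\delta(e)$. So each compact $c\leq\delta(e)$
lies below $\rho^\sharp(e)$ for some compact-valued $\rho\leq\delta$. Now
$\rho[e,c]$ is compact-valued and below $\delta$, so $c\leq\eps(e)$. Hence
$\delta(e)\leq\eps(e)$, a contradiction.
\end{proof}

For the next two lemmas, fix a valuation $\delta$ on $X$, a sequent $(U,s)$ with
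$u<s$ for all $u\in U$, and a nonempty $\Gamma\subseteq M$ such that
$\delta(U,s)\leq\bigvee\Gamma$. Put
\[
g(W)=\bigvee_{u\in U}\delta(W,u),\qquad\eps_0(W,v)=\delta(W+s,v).
\]
Then $\eps_0$ is a valuation below $\delta$, and it agrees with $\delta$ at all
$(W,v)$ with $v<s$. By (V3) and \eqref{Eq:Cut},
\begin{equation}\label{Eq:Gap}
\delta(W,v)\leq\eps_0(W,v)\vee\delta(W,s)\leq
\eps_0(W,v)\vee g(W)\vee\bigvee\Gamma.
\end{equation}
Call $\rho$ \emph{reachable} if there are valuations
$\eps_0\leq\eps_1\leq\dots\leq\eps_n=\rho\leq\delta$ and elements
$\gamma_1,\dots,\gamma_n\in\Gamma$ such that
\[
\eps_i(W,v)\leq\eps_{i-1}(W,v)\vee g(W)\vee\gamma_i
\quad\text{for all }(W,v)\text{ and }1\leq i\leq n.
\]
The following lemma is the only step of the construction that uses
semidistributivity.

\begin{lem}\label{L:Reach}
The reachable valuations form a directed set with join $\delta$.
\end{lem}

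\begin{proof}
If $\rho$ is reachable and $(\eps'_j)$ is a sequence reaching $\rho'$, then a
sequence reaching $\rho$ can be continued by the $\rho\vee\eps'_j$. So the set
is directed. Let $\eps$ be its join, and suppose that $e=(W,v)$ is
$\prec$-minimal with $\eps(e)<\delta(e)$. Then $v\notin W$ and $v\geq s$.

Let $\gamma\in\Gamma$, let $\rho$ be reachable, and put
\[
c=\delta(e)\wedge\bigl(\rho(e)\vee g(W)\vee\gamma\bigr)\wedge\rho^\sharp(e).
\]
By Lemma~\ref{L:Raise}, $\rho[e,c]$ is a valuation between $\rho$ and $\delta$.
If $W'\cap\dnw v\subseteq W$, then (V2) gives $\rho(e)\leq\rho(W',v)$. It also
gives $g(W)\leq g(W')$, because $U\subseteq\dnw v$. Hence
$c\leq\rho(W',v)\vee g(W')\vee\gamma$. Thus $\rho[e,c]$ is reachable, and
$c\leq\eps(e)$.

Take the directed join over all reachable $\rho$. Since
$\eps^\sharp(e)=\delta^\sharp(e)\geq\delta(e)$ by the minimality of $e$, we
obtain
\[
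\delta(e)\wedge\bigl(\eps(e)\vee g(W)\vee\gamma\bigr)=\eps(e)
\quad\text{for all }\gamma\in\Gamma.
\]
By \eqref{Eq:SD}, the same holds with $\bigvee\Gamma$ in place of $\gamma$. By
\eqref{Eq:Gap}, this says that $\delta(e)=\eps(e)$, a contradiction.
\end{proof}

A \emph{$\Gamma$-derivation} of a sequent $(U,s)$ is a finite sequence of pairs
$(t_j,\gamma_j)$, for $1\leq j\leq m$, where the $t_j$ are points of the chain,
$t_m=s$, and $\gamma_j\in\Gamma$. It is \emph{valid} in a valuation $\rho$ if
$\rho(U\cup\{t_1,\dots,t_{j-1}\},t_j)\leq\gamma_j$ for all $j$.

\begin{lem}\label{L:Chain}
Every reachable valuation $\rho$ extends to a valuation $\rho'$, on a chain
obtained from $X$ by inserting finitely many points just below $s$, in which
some $\Gamma$-derivation of $(U,s)$ is valid.
\end{lem}

\begin{proof}
Reversing the numbering, we have valuations
$\rho=\eta_0\geq\dots\geq\eta_n=\eps_0$ and $\gamma_i\in\Gamma$ with
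\begin{equation}\label{Eq:Eta}
\eta_{i-1}(W,v)\leq\eta_i(W,v)\vee g(W)\vee\gamma_i.
\end{equation}
All $\eta_i$ agree with $\delta$ at the sequents $(W,v)$ with $v<s$. Insert
$t_1<\dots<t_n$ just below $s$. For a subset $Y$ of the enlarged chain, put
$W=Y\cap X$. Let $i_j(Y)$ be the largest $i\leq j$ with $t_i\in Y$, or $0$ if
there is none. Define
\begin{align*}
\rho'(Y,v)&=\eta_{i_n(Y)}(W,v)&&\text{for }v\in X,\\
\rho'(Y,t_j)&=g(W)\vee\bigvee\bigl(\gamma_k\mid i_j(Y)<k\leq j\bigr)
&&\text{if }t_j\notin Y,
\end{align*}
and $\rho'(Y,t_j)=0$ if $t_j\in Y$. This extends $\rho$ and satisfies (V1). It
satisfies (V2) because the $\eta_i$ decrease, they coincide below $s$, and
$g(W)$ is an antitone function of the part of $W$ below $s$. We check that
$\rho'(Y,z)\leq\rho'(Y,w)\vee\rho'(Y+w,z)$ for $w<z$ and $w,z\notin Y$.
\begin{itemize}
\item[---] If $w,z\in X$, this is (V3) for $\eta_{i_n(Y)}$.
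\item[---] Let $z\in X$ and $w=t_j$, and put $i=i_n(Y)$. If $i>j$, then adding
$w$ to $Y$ changes nothing. If $i<j$, then \eqref{Eq:Eta} gives
\[
\eta_i(W,z)\leq\eta_j(W,z)\vee g(W)\vee\gamma_{i+1}\vee\dots\vee\gamma_j
=\rho'(Y+w,z)\vee\rho'(Y,w).
\]
\item[---] Let $z=t_j$ and $w\in X$. Then $w<s$, so $\rho'(Y,w)=\delta(W,w)$.
Now use $g(W)\leq\delta(W,w)\vee g(W+w)$.
\item[---] Let $z=t_j$ and $w=t_l$. If $i_j(Y)>l$, then adding $w$ to $Y$ changes
nothing. Otherwise the two sides are equal.
\end{itemize}
Finally, $g(U)=0$, so $\rho'(U\cup\{t_1,\dots,t_{j-1}\},t_j)=\gamma_j$, while
$\rho'(U\cup\{t_1,\dots,t_n\},s)=\eps_0(U,s)=0$. So $t_1,\dots,t_n,s$ yields a
valid derivation.
\end{proof}

\begin{lem}\label{L:Ext}
Let $\delta$ be a valuation on a subset $X$ of a chain $X'$. Put
$\delta'(Y,v)=\delta(Y\cap X,v)$ for $v\in X$. For $v\notin X$, put
$\delta'(Y,v)=0$ if $v\in Y$, and $\delta'(Y,v)=1$ otherwise. Then $\delta'$ is
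the largest valuation on $X'$ whose restriction to $X$ lies below~$\delta$.

If $X'=X+v$ with $v$ above $X$, then replacing the value $1$ in this definition
by any fixed $x\in M$ also gives a valuation.
\end{lem}

\begin{proof}
Conditions (V1) and (V2) are clear, and maximality follows from (V2). In a
nontrivial instance of (V3) in which $w$ or $v$ lies outside $X$, one term on
the right-hand side equals $1$. In the second construction, the only new
nontrivial instances read $x\leq\delta'(Y,w)\vee x$.
\end{proof}

We call $\delta'$ the \emph{canonical extension} of $\delta$. A valuation on the
chain $\QQ$ of rationals is \emph{supported} by $X$ if it is the canonical
extension of a valuation on $X$. It is then also supported by every larger set.

\section{Algebraic subsets of complete Boolean algebras}\label{S:Bool}

We keep the assumptions on $M$. From now on, sequents are sequents of $\QQ$. An
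upper subset $O$ of $M$ is \emph{Scott-open} if every directed set with join in
$O$ meets $O$. Examples are $M\setminus\dnw x$, and $\upw c$ for compact $c$.

\begin{defn}
A \emph{condition} is a pair $p=(\delta_p,N_p)$. Here $\delta_p$ is a valuation
on $\QQ$ with a finite support, and $N_p$ is a finite set of pairs $(e,O)$ such
that $e$ is a sequent, $O$ is Scott-open, and $\delta_p(e)\in O$. We write
$q\leq p$ if $\delta_q\leq\delta_p$ and $N_q\supseteq N_p$.
\end{defn}

\begin{lem}\label{L:Dense}
Let $p$ be a condition and let $e$ be a sequent.
\begin{enumerate}
\item If $\delta_p(e)\nleq x$, then there is $q\leq p$ such that
$\delta_r(e)\nleq x$ for all $r\leq q$.
\item If $\delta_p(e)\leq\bigvee\Gamma$ with $\Gamma\neq\es$, then there is
$q\leq p$ such that some $\Gamma$-derivation of $e$ is valid in $\delta_q$.
\item If $x\in O$ with $O$ Scott-open, then there are $q\leq p$ and $v\in\QQ$
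such that $\delta_r(\es,v)\in O\cap\dnw x$ for all $r\leq q$.
\item If $M$ is algebraic, then there are $q\leq p$ and a compact $c$ such that
$\delta_r(e)=c$ for all $r\leq q$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a finite support $X$ of $\delta_p$ containing all points that occur in
$e$ or in $N_p$, and let $\delta$ be the restriction of $\delta_p$ to $X$. Since
$N_p$ is finite, every directed set of valuations with join $\delta$ has a
member $\rho$ that \emph{respects} $N_p$, meaning that $\rho(e')\in O'$ for all
$(e',O')\in N_p$.

(i) Add $(e,M\setminus\dnw x)$ to $N_p$.

(ii) Write $e=(U,s)$. The case $s\in U$ is trivial. Otherwise, by (V2), we may
discard the elements of $U$ above $s$. By Lemma~\ref{L:Reach}, some reachable
$\rho$ respects $N_p$. Extend it by Lemma~\ref{L:Chain}, choosing the new points
in $\QQ$. Let $\delta_q$ be the canonical extension of the result, and let
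$N_q=N_p$. Then $\delta_q\leq\delta_p$ by Lemma~\ref{L:Ext}.

(iii) Choose $v$ above $X$, use the second part of Lemma~\ref{L:Ext} to give
$(\es,v)$ the value $x$, extend canonically, and add $((\es,v),O)$ to $N_p$.

(iv) By Lemma~\ref{L:Compact}, some compact-valued $\rho\leq\delta$ respects
$N_p$. Extend it canonically, put $c=\rho(e)$, and add $(e,\upw c)$ to $N_p$.
\end{proof}

Let $C$ be a complete Boolean algebra. A \emph{$C$-valued system} assigns an
element $\bv{W,v;x}$ of $C$ to each sequent $(W,v)$ and each $x\in M$. We
require that it be isotone in $x$, that it equal $1$ if $v\in W$, and that
\begin{equation}\label{Eq:Sys}
\bv{W,v;x}\wedge\bigwedge_{w\in W}\bv{W',w;x}\leq\bv{W',v;x}.
\end{equation}
It is then isotone in $W$. For a derivation $d=(t_j,\gamma_j)_j$ of $(U,s)$, put
$\bv{d}=\bigwedge_j\bv{U\cup\{t_1,\dots,t_{j-1}\},t_j;\gamma_j}$. For
$f\in C^\QQ$, put $f(W)=\bigwedge_{w\in W}f(w)$. Define
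\[
\varphi(x)=\bigl\{f\in C^\QQ\mid f(W)\wedge\bv{W,v;x}\leq f(v)
\text{ for all sequents }(W,v)\bigr\}.
\]
Since finite meets in $C$ distribute over joins, $\varphi$ is an antitone map
from $M$ to $\SP(C^\QQ)$.

\begin{lem}\label{L:Phi}
The following statements hold for every $C$-valued system.
\begin{enumerate}
\item If $x=\bigwedge_{i\in I}x_i$ and $\bv{e;x}=\bigwedge_{i\in I}\bv{e;x_i}$
for all $e$, then $\varphi(x)=\bigvee_{i\in I}\varphi(x_i)$.
\item Let $x=\bigvee\Gamma$ with $\Gamma\neq\es$. If, for all $e$, the element
$\bv{e;x}$ lies below the join of the $\bv{d}$ over the $\Gamma$-derivations $d$
of $e$, then $\varphi(x)=\bigcap_{\gamma\in\Gamma}\varphi(\gamma)$.
\item If $\bv{\es,v;x}\nleq\bv{\es,v;y}$ for some $v$, then
$\varphi(y)\not\subseteq\varphi(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $c_x(f)(v)=\bigvee_W\bigl(f(W)\wedge\bv{W,v;x}\bigr)$. By \eqref{Eq:Sys} and
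distributivity, $c_x(f)$ is the least element of $\varphi(x)$ above $f$.

(i) Let $g\in C^\QQ$ vanish outside a finite set $F$. The elements
\[
b_W=g(W)\wedge\bigwedge_{w\in F\setminus W}\neg g(w),\quad
\text{for }W\subseteq F,
\]
have join $1$, and $b_W\wedge c_y(g)(v)=b_W\wedge\bv{W,v;y}$ for all $y\in M$.
Hence $c_x(g)=\bigwedge_ic_{x_i}(g)$, which belongs to $\bigvee_i\varphi(x_i)$.
Every $f\in\varphi(x)$ is the directed join of the $c_x(g)$, where $g\leq f$
vanishes outside a finite set. So $f\in\bigvee_i\varphi(x_i)$. The reverse
containment holds because $\varphi$ is antitone.

(ii) Let $f$ belong to all $\varphi(\gamma)$, and let $d=(t_j,\gamma_j)_j$ be a
$\Gamma$-derivation of $(U,s)$. By induction on $j$, we get
$f(U)\wedge\bv{d}\leq f(t_j)$. Hence $f(U)\wedge\bv{d}\leq f(s)$. Joining over
$d$ gives $f\in\varphi(x)$. Again the reverse containment is clear.

(iii) As $c_y(0)(v)=\bv{\es,v;y}$, we have
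$c_y(0)\in\varphi(y)\setminus\varphi(x)$.
\end{proof}

\begin{thm}\label{T:Main}
Every complete, lower continuous, \jsd\ lattice $L$ has an embedding into
$\SP(B)$, for some complete Boolean algebra $B$, that preserves all joins and
all nonempty meets.
\end{thm}

\begin{proof}
Let $M$ be the dual of $L$. Let $C$ be the regular open algebra of the poset of
conditions. Its elements are the lower subsets $Z$ that contain every condition
$p$ below which $Z$ is dense. Meets in $C$ are intersections, and $p$ belongs to
a join if{f} the union is dense below $p$. Put
\[
\bv{e;x}=\{p\mid\delta_p(e)\leq x\}.
\]
This set belongs to $C$ by Lemma~\ref{L:Dense}(i). By (V1) and \eqref{Eq:Cut},
we obtain a $C$-valued system.

The hypothesis of Lemma~\ref{L:Phi}(i) obviously holds for every family. The
hypothesis of Lemma~\ref{L:Phi}(ii) holds for every nonempty $\Gamma$, by
Lemma~\ref{L:Dense}(ii). If $x\nleq y$, then Lemma~\ref{L:Dense}(iii), with
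$O=M\setminus\dnw y$, yields the hypothesis of Lemma~\ref{L:Phi}(iii). Therefore
$\varphi\colon L\to\SP(C^\QQ)$ is as required.
\end{proof}

If $A$ is the image of the unit of $L$, then $A$ is a complete, upper continuous
lattice, and $\SP(A)$ is the ideal $\dnw A$ of $\SP(B)$. So we obtain an
embedding of $L$ into $\SP(A)$ that preserves \emph{all} joins and meets. This
answers the first half of \cite[Problem~6]{W} in the affirmative. Together with
Theorem~\ref{T:W} and Lemma~\ref{L:Sp}, it gives the following.

\begin{cor}\label{C:Main}
For a lattice $L$, the following are equivalent:
\begin{enumerate}
\item $L$ satisfies \SDI.
\item $L$ embeds into $\SP(B)$ for some complete Boolean algebra $B$.
\item $L$ embeds, preserving existing joins, into a lattice $K$ in the variety
generated by $L$, where $K$ is a subset of some such $\SP(B)$ closed under all
joins and all nonempty meets.
\end{enumerate}
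Moreover, $L$ embeds into some $\SP(A)$, with $A$ complete and upper continuous
and with all existing joins and meets preserved, if{f} $L$ is dually
$*$-distributive.
\end{cor}

\section{Algebraic subsets of the powerset of $\omega$}\label{S:Count}

Given countably many dense sets of conditions, there is a sequence
$p_0\geq p_1\geq\cdots$ that meets each of them. Any descending sequence defines
a two-valued system:
\begin{equation}\label{Eq:Two}
\bv{e;x}=1\quad\Longleftrightarrow\quad
\delta_{p_n}(e)\leq x\text{ for some }n.
\end{equation}
The corresponding map $\varphi$ has values in
$\SP(\PP(\QQ))\cong\SP(\PP(\omega))$. The hypothesis of Lemma~\ref{L:Phi}(i)
holds for finite families, because the sequence descends.

For nonempty $\Gamma\subseteq M$, let $\mathcal{D}(e,\Gamma)$ be the set of
conditions $q$ such that either some $\Gamma$-derivation of $e$ is valid in
$\delta_q$, or $\delta_r(e)\nleq\bigvee\Gamma$ for all $r\leq q$. It is dense by
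Lemma~\ref{L:Dense}(i,ii). If the sequence meets $\mathcal{D}(e,\Gamma)$ for all
$e$, then the hypothesis of Lemma~\ref{L:Phi}(ii) holds for $\Gamma$.

\begin{thm}\label{T:Count}
For a countable lattice $L$, the following are equivalent:
\begin{enumerate}
\item $L$ satisfies \SDI.
\item $L$ embeds into $\SP(\PP(\omega))$.
\item $L$ embeds into the lattice of subquasivarieties of some quasivariety of
structures.
\item $L$ embeds into a dually algebraic \jsd\ lattice.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i) follow
from Section~\ref{S:Basic}, as dually algebraic lattices are lower continuous.

Assume (i). By Theorem~\ref{T:W}, the dual of $L$ is a sublattice $K$ of a
complete, upper continuous, \msd\ lattice $M$. Choose a descending sequence that
meets $\mathcal{D}(e,\{x,y\})$ for all $e$ and all $x,y\in K$. For all $x\nleq y$
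in $K$, let it also contain a condition $q$ as in Lemma~\ref{L:Dense}(iii), with
$O=M\setminus\dnw y$. These are countably many dense requirements. By
Lemma~\ref{L:Phi}, $\varphi$ restricts to an embedding of $L$.
\end{proof}

In particular, \cite[Problem~3]{W} has a positive answer for countable lattices.

\begin{thm}\label{T:CountAlg}
A complete lattice $L$ has an embedding into $\SP(\PP(\omega))$ preserving all
joins and all nonempty meets if{f} it is dually algebraic, \jsd, and has at most
countably many dually compact elements.
\end{thm}

\begin{proof}
The dual of $\SP(\PP(\omega))$ is the congruence lattice of a countable
semilattice. An algebraic subset of this lattice is algebraic, and its compact
elements are the closures of compact congruences. This proves necessity.

Conversely, let $M$ be the dual of $L$. Choose a descending sequence containing
\begin{itemize}
\item[---] for each $e$, a condition as in Lemma~\ref{L:Dense}(iv), with value
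denoted by $c(e)$;
\item[---] a member of $\mathcal{D}(e,\Gamma)$, for each $e$ and each nonempty
finite set $\Gamma$ of compact elements;
\item[---] for each compact $c$, a condition as in Lemma~\ref{L:Dense}(iii) with
$x=c$ and $O=\upw c$.
\end{itemize}
Then $\bv{e;x}=1$ if{f} $c(e)\leq x$, so Lemma~\ref{L:Phi}(i) applies to every
family. Let $\Gamma\neq\es$ and $c(e)\leq\bigvee\Gamma$. By compactness,
$c(e)\leq\bigvee\Gamma'$ for a nonempty finite set $\Gamma'\subseteq\dnw\Gamma$
of compact elements. A valid $\Gamma'$-derivation yields a valid
$\Gamma$-derivation, so Lemma~\ref{L:Phi}(ii) applies to $\Gamma$. Finally, every
compact element has the form $c(\es,v)$, so Lemma~\ref{L:Phi}(iii) applies
whenever $x\nleq y$.
\end{proof}

\section{Non-embeddability into dually algebraic lattices}\label{S:NoDA}

Define lattice terms $z_n=z_n(a,b,c)$ by
\[
z_0=a\vee b,\qquad
z_{n+1}=\bigl(a\vee(b\wedge z_n)\bigr)\wedge\bigl(a\vee(c\wedge z_n)\bigr).
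\]
They decrease and lie above $a\vee(b\wedge c)$. In a complete, lower continuous
lattice, their meet $z$ satisfies $z=a\vee(b\wedge z)=a\vee(c\wedge z)$. If the
lattice is also \jsd, it follows that
\begin{equation}\label{Eq:Zip}
\bigwedge_{n<\omega}z_n(a,b,c)=a\vee(b\wedge c).
\end{equation}

For a set $I$, let $F(I)$ be the lattice presented by generators $a$, $e$, and
$b_\xi$, $c_\xi$ ($\xi\in I$), with the relations
\[
b_\xi\wedge c_\xi\leq a\quad(\xi\in I),\qquad
e\leq\bigvee_{\xi\in E}z_{|E|}(a,b_\xi,c_\xi)\quad
(E\subseteq I\text{ finite and nonempty}).
\]

\begin{lem}\label{L:F}
The following statements hold.
\begin{enumerate}
\item For $J\subseteq I$, the natural map $F(J)\to F(I)$ is an embedding. In
particular, $e\nleq a$ in $F(I)$.
\item For finite $J$, the lattice $F(J)$ embeds into a free lattice.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Adjoin to $F(J)$ a new zero, a new unit, and elements $b_\xi$, $c_\xi$ for
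$\xi\in I\setminus J$, each comparable only with itself and the new bounds. For
these $\xi$, we have $b_\xi\wedge c_\xi=0$ and $z_n(a,b_\xi,c_\xi)=1$ for all
$n$. So all relations of $F(I)$ hold, and the inclusion of $F(J)$ into this
lattice factors through $F(I)$. For the last assertion, take $J=\es$.

(ii) In the free lattice on the same generators, put
\[
a'=a\vee\bigvee_{\xi\in J}(b_\xi\wedge c_\xi),\qquad
e'=e\wedge\bigwedge_{\es\neq E\subseteq J}\ \bigvee_{\xi\in E}
z_{|E|}(a',b_\xi,c_\xi).
\]
The elements $a'$, $e'$, $b_\xi$, $c_\xi$ satisfy the relations. The resulting
homomorphism from $F(J)$ is a right inverse of the canonical projection.
\end{proof}

\begin{thm}\label{T:NoDA}
The lattice $F(\omega_1)$ has cardinality $\aleph_1$, and each of its finitely
generated sublattices embeds into a free lattice. In particular, it is lower
bounded and satisfies \SDI. However, it embeds into no dually algebraic \jsd\
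lattice.
\end{thm}

\begin{proof}
The first assertions follow from Lemma~\ref{L:F}, its proof, and
Theorem~\ref{T:W}(iii). Suppose that $F(\omega_1)$ is a sublattice of a dually
algebraic \jsd\ lattice. Choose a dually compact $m$ with $a\leq m$ and
$e\nleq m$. By \eqref{Eq:Zip}, for each $\xi$ there is $n(\xi)\geq1$ with
$z_{n(\xi)}(a,b_\xi,c_\xi)\leq m$. Some value $n$ is taken by infinitely many
$\xi$. The relation indexed by a set of $n$ such $\xi$ gives $e\leq m$, a
contradiction.
\end{proof}

So \cite[Problem~3]{W} has a negative answer in general. Moreover, no
strengthening of \SDI\ by axioms of the same kind can repair
Theorem~\ref{T:Count}.

\begin{cor}\label{C:NoAx}
Neither the class of sublattices of dually algebraic \jsd\ lattices, nor the
class of sublattices of the $\SP(A)$ with $A$ algebraic, is closed under
$\mathcal{L}_{\infty\omega}$-equivalence.
\end{cor}

\begin{proof}
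By Theorem~\ref{T:Count}, $F(\omega)$ belongs to both classes, while
$F(\omega_1)$ belongs to neither. By Lemma~\ref{L:F}(i), the bijections between
finite subsets of $\omega$ and of $\omega_1$ induce a back-and-forth system
between these two lattices. So they are $\mathcal{L}_{\infty\omega}$-equivalent,
by Karp's theorem.
\end{proof}

\section{Non-embeddability into congruence lattices}\label{S:NoCon}

Define an increasing sequence of terms $\tau_n=\tau_n(x_0,x_1,y_0,y_1)$ by
\[
\tau_0=x_0\wedge x_1\wedge y_0\wedge y_1,\qquad
\tau_{n+1}=\bigvee_{i,j<2}\bigl((x_i\vee\tau_n)\wedge(y_j\vee\tau_n)\bigr).
\]
In a complete, upper continuous, \msd\ lattice, their join $\tau$ satisfies
$(x_i\vee\tau)\wedge(y_j\vee\tau)=\tau$ for all $i,j<2$. Two applications of
semidistributivity give
\begin{equation}\label{Eq:Tau}
(x_0\vee x_1)\wedge(y_0\vee y_1)\leq\bigvee_{n<\omega}\tau_n.
\end{equation}
The next lemma is an instance of the usual method for deriving Mal'cev
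conditions, cf.~\cite{Cz}. Let $\alpha\circ_k\beta$ denote the relational
product $\alpha\circ\beta\circ\alpha\circ\cdots$ with $k$ factors.

\begin{lem}\label{L:Unif}
Let $\mathcal{V}$ be a congruence \msd\ variety. For each $k\geq1$ there is $N$
such that
\[
(\alpha_0\circ_k\alpha_1)\cap(\beta_0\circ_k\beta_1)\subseteq
\tau_N(\alpha_0,\alpha_1,\beta_0,\beta_1)
\]
for all congruences $\alpha_i$, $\beta_i$ of every algebra $A\in\mathcal{V}$.
\end{lem}

\begin{proof}
Let $F$ be free in $\mathcal{V}$ on $u_0,\dots,u_k,v_1,\dots,v_{k-1}$, and put
$v_0=u_0$ and $v_k=u_k$. Let $\alpha'_i$, respectively $\beta'_i$, be generated
by the pairs $(u_j,u_{j+1})$, respectively $(v_j,v_{j+1})$, with
$j\equiv i\pmod2$. By \eqref{Eq:Tau} and compactness,
$(u_0,u_k)\in\tau_N(\alpha'_0,\alpha'_1,\beta'_0,\beta'_1)$ for some $N$.

Any pair in the left-hand side of the required containment is the image of
$(u_0,u_k)$ under a homomorphism $h\colon F\to A$ with
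$\alpha'_i\subseteq h^{-1}\alpha_i$ and $\beta'_i\subseteq h^{-1}\beta_i$. The
map $h^{-1}$ preserves meets, and
$h^{-1}\theta\vee h^{-1}\theta'\subseteq h^{-1}(\theta\vee\theta')$. Induction on
the term $\tau_N$ gives the conclusion.
\end{proof}

Call a subset $Y$ of $\{0,\dots,N\}^2$ \emph{feasible} if, for each $(i,j)\in Y$
with $i,j\geq1$, it contains $(i-1,j)$ or $(i,j-1)$. Feasible sets are closed
under unions, so they form a lattice $K_N$. The meet of two of them is the
largest feasible subset of their intersection. For $k<2$, the sets
\[
x_k=\{(i,j)\mid i\equiv N+k\ (\mathrm{mod}\ 2)\},\qquad
y_k=\{(i,j)\mid j\equiv N+k\ (\mathrm{mod}\ 2)\}
\]
are feasible, and $x_0\vee x_1=y_0\vee y_1=1$. The \emph{corner} $(N,N)$ belongs
to $x_0$ and to $y_0$.

\begin{lem}\label{L:Grid}
The lattice $K_N$ is \msd, and $\tau_N(x_0,x_1,y_0,y_1)$ does not contain the
corner.
\end{lem}

\begin{proof}
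Suppose that $X\wedge Y=X\wedge Z=T\neq X\wedge(Y\vee Z)$. Choose a point
$p=(i,j)$ of $(X\wedge(Y\vee Z))\setminus T$ with $i+j$ minimal. Then
$T\cup\{p\}$ is feasible and contained in $X\cap Y$ or in $X\cap Z$, a
contradiction.

Put $H_n=\{(i,j)\mid\min(i,j)<n\}$. We show by induction that
$\tau_n\subseteq H_n$. First, $\tau_0=\es$. Each joinand of $\tau_{n+1}$ is a
feasible subset of some $(x_k\cap y_l)\cup H_n$. If it contained a point outside
$H_{n+1}$, then it would contain two adjacent points outside $H_n$. Both would
lie in $x_k\cap y_l$, which parity forbids.
\end{proof}

\begin{thm}\label{T:NoCon}
There is a locally finite \msd\ lattice $M$ of cardinality $\aleph_1$ that does
not embed into the congruence lattice of any algebra in any congruence \msd\
variety.
\end{thm}

\begin{proof}
Let $I$ be a linearly ordered set of $\aleph_1$ elements of $\{0,1\}^\omega$.
For $\xi<\eta$ in $I$, let $\Delta(\xi,\eta)$ be the first place where $\xi$ and
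$\eta$ differ. Put $P=\prod_{\xi<\eta}K_{\Delta(\xi,\eta)}$. Let $U$ be the upper
subset of $P$ consisting of the elements all of whose coordinates contain the
corner. We double $U$ in the manner of Day~\cite{Day}:
\[
P'=\{(p,i)\in P\times\{0,1\}\mid i=0\text{ or }p\in U\}.
\]
Joins in $P'$ are componentwise. The meet of $(p,i)$ and $(q,j)$ is
$(p\wedge q,1)$ if $i=j=1$ and $p\wedge q\in U$, and it is $(p\wedge q,0)$
otherwise.

The lattice $P'$ is \msd. Indeed, suppose that
$(p,i)\wedge(q,j)=(p,i)\wedge(r,k)=(d,l)$. Then $p\wedge(q\vee r)=d$ by
Lemma~\ref{L:Grid}. If $(p,i)\wedge(q\vee r,j\vee k)=(d,1)$, then $d\in U$,
$i=1$, and one of $j$, $k$ is $1$, whence $l=1$.

For $\xi\in I$ and $k<2$, let $g_{\xi,k}\in P$ have the value $x_k$ at the
coordinates $(\xi,\eta)$, the value $y_k$ at the coordinates $(\eta,\xi)$, and
the value $1$ elsewhere. Then $g_{\xi,0}\in U$. Let $M$ be the sublattice of
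$P'$ generated by the $\aleph_1$ elements
\[
\alpha_{\xi,0}=(g_{\xi,0},1),\qquad\alpha_{\xi,1}=(g_{\xi,1},0),\qquad b=(1,0).
\]
Let $E\subseteq I$ be finite. At each coordinate that is not a pair from $E$,
the $g_{\xi,k}$ with $\xi\in E$, together with $1$, generate at most four
elements. So they generate a sublattice of $P$ that lies in a finitely generated
variety, and is therefore finite. The projection $P'\to P$ is a homomorphism
with finite fibers, so $M$ is locally finite.

The top of $M$ equals $\alpha_{\xi,0}\vee\alpha_{\xi,1}$ for each $\xi$, and it
is not below $b$. For $\xi<\eta$, Lemma~\ref{L:Grid} applied at the coordinate
$(\xi,\eta)$ gives
\begin{equation}\label{Eq:Below}
\tau_{\Delta(\xi,\eta)}
(\alpha_{\xi,0},\alpha_{\xi,1},\alpha_{\eta,0},\alpha_{\eta,1})\leq b,
\end{equation}
because the first component of the left-hand side is not in $U$.

Suppose that $M$ is a sublattice of $\Con A$, with $A$ in a congruence \msd\
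variety. Choose a pair $(s,t)$ that belongs to the top of $M$ but not to $b$.
There is $k$ such that $(s,t)\in\alpha_{\xi,0}\circ_k\alpha_{\xi,1}$ for
infinitely many $\xi$. Let $N$ be given by Lemma~\ref{L:Unif}. Two of these
indices, say $\xi<\eta$, satisfy $\Delta(\xi,\eta)\geq N$. By Lemma~\ref{L:Unif}
and \eqref{Eq:Below}, $(s,t)\in b$, a contradiction.
\end{proof}

\begin{cor}\label{C:NoSp}
There is a dually algebraic \jsd\ lattice, with $\aleph_1$ dually compact
elements, that embeds into no $\SP(A)$ with $A$ algebraic.
\end{cor}

\begin{proof}
Let $L$ be the dual of the lattice $M$ of Theorem~\ref{T:NoCon}. The lattice
$\Fil L$ is dually algebraic, contains $L$, has $\aleph_1$ dually compact
elements, and is \jsd\ by Theorem~\ref{T:W}(iv). An embedding of it into
$\SP(A)$, with $A$ algebraic, would embed $M$ into the congruence lattice of a
semilattice. But semilattices form a congruence \msd\ variety~\cite{Pap}.
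\end{proof}

So the second half of \cite[Problem~6]{W} has a negative answer. By
Theorem~\ref{T:CountAlg}, $\aleph_1$ is the least possible number of dually
compact elements in a counterexample.

\section{Two lattices of closed sets}\label{S:Ex}

A \emph{rule} on a set $\Sigma$ is an expression $C\to p$, with
$C\subseteq\Sigma$ finite and $p\in\Sigma$. A subset of $\Sigma$ is
\emph{closed} under this rule if it contains $p$ whenever it contains $C$. A set
of rules is \emph{graded} if there is $h\colon\Sigma\to\omega$ such that
$h(c)<h(p)$ for each of its rules $C\to p$ and each $c\in C$.

\begin{lem}\label{L:Graded}
The lattice of closed sets of a graded set of rules satisfies \SDI.
\end{lem}

\begin{proof}
Intersecting with the sets $\{p\mid h(p)<n\}$ gives a subdirect decomposition.
So we may assume that $h$ is bounded.

Let $w=a\vee(b\wedge c)$, and let $y\supseteq w$ be a closed set whose points of
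grade less than $n$ all lie in $w$. Put $y'=a\vee(c\wedge y)$ and
$y''=a\vee(b\wedge y')$, so that $w\subseteq y''\subseteq y'\subseteq y$. A point
of $y''\setminus w$ of grade at most $n$ is not the conclusion of a rule with
premises in $y$, for those premises would lie in $w$. It must therefore belong
to both $b$ and $c$, which is absurd. By induction, $a*\bt=w$ for every
sufficiently long alternating sequence $\bt$. So the meet in \SDI\ is attained.
\end{proof}

The following example solves \cite[Problem~2]{W} in the negative.

\begin{exple}\label{Ex:Gen}
For each $r\geq1$, there is a lattice that fails \SDI, while all its
$r$-generated sublattices satisfy \SDI.
\end{exple}

\begin{proof}
Put $Y_i=\{y_{i,k}\mid k<\omega\}$ for $i<r$, and
$Y=Y_0\cup\dots\cup Y_{r-1}\cup\{\infty\}$. Let $L$ be the lattice of subsets of
$Y\cup\{u_0,\dots,u_r\}$ closed under the following rules, for all $k<\omega$:
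\begin{align*}
(R_0)&\quad u_0,y_{0,k}\to y_{0,k+1};&
(R_i)&\quad u_i,y_{i-1,k}\to y_{i,k}\quad(0<i<r);\\
(R_r)&\quad u_r,y_{r-1,k}\to\infty;&
(R_*)&\quad u_i,u_j\to y\quad(i\neq j,\ y\in Y).
\end{align*}
Let $a=\{u_0\}$, and let $b$ and $c$ consist of the $y_{0,k}$ with $k$ even and
odd, respectively. Then $a\vee(b\wedge c)=a$, while every $a*\bt$ contains all
but finitely many points of $Y_0$. For
\[
P(x)=\{u_r\}\vee\bigl(Y_{r-1}\wedge\cdots(\{u_1\}\vee(Y_0\wedge x))\cdots\bigr),
\]
we get $\infty\in P(a*\bt)$ for all $\bt$, but $P(a)=\{u_r\}$. So \SDI\ fails.

A closed set that does not contain $Y$ contains at most one $u_i$. Hence any $r$
elements of $L$ lie, for some $i\leq r$, in
\[
K=\{x\in L\mid Y\subseteq x\text{ or }u_i\notin x\}.
\]
This is a sublattice of $L$, and $(R_i)$ is never needed to compute its joins.
So $K$ is also a sublattice of the lattice of sets closed under the remaining
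rules. These rules are graded: put $h(u_j)=0$, $h(\infty)=r+1$,
$h(y_{j,k})=1+j+k$ if $j<i$, and $h(y_{j,k})=1+j$ if $j\geq i$. Now apply
Lemma~\ref{L:Graded}.
\end{proof}

Our last example solves \cite[Problem~4]{W} in the negative. It also shows that
``variety'' cannot be replaced by ``quasivariety'' in Theorem~\ref{T:W}(i) or in
Corollary~\ref{C:Main}.

\begin{exple}\label{Ex:Quasi}
There is a countable, locally finite, lower bounded lattice with no complete,
lower continuous extension in the quasivariety generated by the finite lower
bounded lattices.
\end{exple}

\begin{proof}
We use the following quasi-identity (for related ones, see
\cite[Section~4.2]{Gorb}):
\begin{equation}\label{Eq:Quasi}
\bigl(x_i\leq x_{1-i}\vee y_i\ \text{ and }\ x_i\wedge y_i=x_0\wedge x_1,
\text{ for }i=0,1\bigr)\ \Longrightarrow\ x_0=x_1.
\end{equation}
Suppose that it fails in a finite lattice, and put $o=x_0\wedge x_1$. There are
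$i$ and a join-irreducible $j\leq x_i$ with $j\nleq o$. Then
$\{x_{1-i},y_i\}$ is a nontrivial join-cover of $j$. A minimal join-cover
refining it has a member $j'\nleq y_i$. So $j'\leq x_{1-i}$, $j'\nleq o$, and
$j\mathrel{D}j'$. Iterating yields a $D$-cycle. Hence \eqref{Eq:Quasi} holds in
all finite lower bounded lattices.

On $\omega\cup\{u_0,u_1\}$, consider the rules $k+1,u_i\to k$, for
$k\equiv i\pmod2$. Put $T_n=\{k\mid n\leq k<\omega\}$. The closed sets that
either contain $T_n$ or are disjoint from it form a finite atomistic sublattice
$L_n$. Its atoms $\{u_0\}$, $\{u_1\}$, $T_n$ are join-prime. Each of the other
atoms $\{k\}$, for $k<n$, is $D$-related only to these and to atoms $\{l\}$ with
$l>k$. So $L_n$ is lower bounded, and so is the increasing union
$L=\bigcup_nL_n$.

For $n\geq1$, put $x_i^n=\{k\mid k\equiv i\ (\mathrm{mod}\ 2)\}\cup T_n$ and
$y_i^n=\{u_i\}\vee T_n$. These sequences decrease with $n$, and
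\[
x_i^n\leq x_{1-i}^n\vee y_i^n,\qquad x_0^n\wedge x_1^n=T_n,\qquad
T_n\leq x_i^n\wedge y_i^n\leq T_{n-1}.
\]
In a complete, lower continuous extension of $L$, the elements
$x_i=\bigwedge_nx_i^n$ and $y_i=\bigwedge_ny_i^n$ therefore satisfy the premises
of \eqref{Eq:Quasi}. But $\{0\}\leq x_0$, while $\{0\}\nleq x_1^1$. So
$x_0\neq x_1$.
\end{proof}

\section{Open problems}\label{S:Pbs}

Corollary~\ref{C:Main} keeps the completion within the variety of the given
lattice. Our proof of Theorem~\ref{T:Count} does not control the identities of
the dually algebraic extension.

\begin{pb}
Does every countable lattice satisfying \SDI\ embed into a dually algebraic
\jsd\ lattice in the variety that it generates?
\end{pb}

The lattices embeddable into some $\SP(A)$ with $A$ algebraic, those embeddable
into a dually algebraic \jsd\ lattice, and those satisfying \SDI\ form three
nested classes. They have the same countable members, and both containments are
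proper in cardinality $\aleph_1$. We have no intrinsic description of the
uncountable members of the first two classes.

\begin{pb}
Is there a cardinal $\kappa$ such that a lattice belongs to the first
(respectively, the second) class as soon as all its sublattices of cardinality
at most $\kappa$ do?
\end{pb}

\end{document}
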